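\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title[Pairs of mock and partial theta functions]{Arbitrary pairs of mock and partial theta functions as $q$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Folsom, and Rhoades gave $q$-hypergeometric series that equal a universal mock theta function inside the unit disc and a partial theta function outside. In their examples, series that agree inside differ outside only by theta functions and by partial theta functions multiplied by infinite products. We extend their representations to all mock theta functions of weight $1/2$, and we show that the function inside places no restriction on the partial theta function outside. Given any two functions, each a mock theta function, a partial theta function, or a weakly holomorphic modular form, some finite linear combination of single $q$-hypergeometric sums equals the first at $q$ and the second at $q^{-1}$. The key is one series that vanishes identically inside the disc and is a partial theta function outside.
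\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two-sided $q$-series}
Let $(a)_n=(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k)$ and $(a_1,\dots,a_r)_n:=(a_1)_n\cdots(a_r)_n$. We call a sum $\sum_{n\ge0}t_n$ with $t_n\in\Q(q)$ a \emph{$q$-hypergeometric series} if, for all large $n$, the ratio $t_{n+1}/t_n$ is a fixed rational function of $q$ and $q^n$. Thus there is one summation index, and no infinite product stands in front of the sum. The series is \emph{two-sided} if it converges absolutely and locally uniformly both for $0<|q|<1$ and for $|q|>1$. We also allow the terms to be rational in further variables $w,x,z\in\C^*$, and then exclude the zeros of the denominators.

Bringmann, Folsom, and Rhoades \cite{BFR} studied two-sided series for the universal mock theta functions $g_2$, $g_3$, and $K$. Outside the unit disc, each of their series is a partial theta function, possibly plus a \emph{mixed term}, that is, an infinite product times a second partial theta function. The mixed term depends on the series chosen. The first partial theta function does not, apart from ordinary theta functions.

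Hickerson and Mortenson \cite{HM} gave a heuristic that predicts this partial theta function from an Appell--Lerch expansion of the function inside, and Mortenson \cite{Mo} used it to find and prove many dual identities. The substitution $q\mapsto q^{-1}$ also describes orientation reversal for invariants of $3$-manifolds \cite{CCFGH,Hi}. In that setting, Fine's series has been used to attach a mock theta function to each unary false theta function (see \cite{CCKPS}). Other ways of crossing the unit circle use Rademacher sums \cite{CCFGH,Rh} or resurgence \cite{CDS,Ja}.

These works raise two questions. Which mock theta functions have two-sided representations? And does the function inside determine the partial theta function outside? We show that all of them do, and that it determines nothing.

\subsection{An example}
The series
\[
f(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q)_n^2},\qquad f^\star(q):=1-\sum_{n\ge1}\frac{(-q)^n}{(-q)_n}
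\]
both represent Ramanujan's third order mock theta function for $|q|<1$. By \cite[\S1.2]{BFR}, we have $f^\star(q^{-1})=2\psi(q)$ and $f(q^{-1})=2\psi(q)-S(q)$, where
\[
\psi(q):=\sum_{n\ge0}q^{\frac{n(3n+1)}2}-\sum_{n\ge1}q^{\frac{n(3n-1)}2},\qquad
S(q):=\frac1{(-q)_\infty^2}\sum_{n\ge0}(-1)^nq^{\frac{n(n+1)}2}.
\]
We now introduce the two-sided series
\begin{equation}\label{Zdef}
Z(w;q):=\sum_{n\ge0}\frac{(q^{n+1})_n\,q^{n+1}\left(1-q^n-q^{2n+1}+wq^{4n+3}\right)}{(wq^{n+2})_{2n+2}}.
\end{equation}
In \S\ref{sec:Z} we prove that, for $0<|q|<1$,
\begin{equation}\label{Zid}
Z(w;q)=0,\qquad Z\left(w;q^{-1}\right)=\sum_{n\ge1}w^{-n}q^{n^2}.
\end{equation}
No mixed term appears in \eqref{Zid}. We can therefore use $Z$ to change the partial theta function outside while leaving the function inside untouched. For instance, with
\[
f^\circ(q):=f^\star\left(q^2\right)-2q^{-2}Z\left(q^{-5};q^3\right)+2Z\left(q^{-1};q^3\right),
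\]
we obtain the following values for $0<|q|<1$:
\[
\boxed{\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
\text{series}& f(q^2)& f^\star(q^2)& f^\circ(q)\\ \hline
\text{value at }q& f(q^2)& f(q^2)& f(q^2)\\
\text{value at }q^{-1}&\ 2\psi(q^2)-S(q^2)\ &\ 2\psi(q^2)\ &0
\end{array}}
\]

\begin{remark}
The closest earlier sign of this behavior that we know of is the fifth order function $\chi_0(q)=\sum_{n\ge0}q^n/(q^{n+1})_n$, whose value outside the disc is given in \cite{Hi,Mo}. One can read off from \cite[\S3]{Mo} that, modulo constants and theta functions, this value is $2/3$ of the heuristic prediction. That example has no free parameter. The parameter $w$ in \eqref{Zid} is what lets us reach every partial theta function.
\end{remark}

\subsection{Arbitrary pairs of mock and partial theta functions}
Let $q=e^{2\pi i\tau}$, and let $F\in\C((q))$ converge for $0<|q|<1$. All modular and mock modular forms below are on congruence subgroups, with the theta multiplier in half-integral weight.
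\begin{itemize}
\item $F$ is \emph{modular} if, for some $\lambda\in\Q$, the function $q^\lambda F$ is a weakly holomorphic modular form of some weight in $\frac12\Z$.
\item $F$ is a \emph{mock theta function} (following Zagier \cite{Za}) if, for some $\lambda\in\Q$, the function $q^\lambda F$ is a mock modular form of weight $1/2$ whose shadow is a linear combination of unary theta series $\sum_{n\in\Z}\varepsilon(n)nq^{\kappa n^2}$. Here $\varepsilon$ is periodic and $\kappa\in\Q_{>0}$.
\item $F$ is a \emph{partial theta function} if $F=\sum_{n\ge0}\varepsilon(n)q^{Q(n)}$, where $\varepsilon$ is periodic, $Q\in\Q[n]$ is quadratic with positive leading coefficient, and $Q(n)\in\Z$ whenever $\varepsilon(n)\ne0$.
\end{itemize}
Let $\mathcal M$ be the complex vector space spanned by the functions of these three kinds.

\begin{theorem}\label{thm:main}
For any $F_1,F_2\in\mathcal M$ there is a finite $\C$-linear combination $H$ of two-sided $q$-hypergeometric series such that
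\begin{equation}\label{pair}
H(q)=F_1(q),\qquad H\left(q^{-1}\right)=F_2(q)\qquad(0<|q|<1).
\end{equation}
\end{theorem}

In particular, every mock theta function has a two-sided representation whose value outside is the expected partial theta function, with no modular correction and no mixed term. It has others whose value outside is $0$, any other partial theta function, or any mock theta function. Hence the existence of such a representation cannot by itself single out a dual under $q\mapsto q^{-1}$, even modulo modular forms.

We prove corresponding statements with free parameters for the families of \cite{BFR} and for the general Appell--Lerch sum $m(x,q,z)$. Along the way we remove the restrictions on $|w|$ from the representations without mixed term in \cite{BFR}.

The number of series in Theorem \ref{thm:main} depends on $F_1$ and $F_2$, and we do not determine when one series suffices. We also do not treat mock modular forms of weight $3/2$, or mixed mock modular forms.

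In \S\ref{sec:tools} we collect the $q$-series facts that we use, and in \S\ref{sec:Z} we prove \eqref{Zid}. The universal mock theta functions are the subject of \S\ref{sec:universal}, and the Appell--Lerch sum that of \S\ref{sec:AL}. Theorem \ref{thm:main} is proved in \S\ref{sec:general}.

\section{$q$-combinatorial tools}\label{sec:tools}

We write $F_1\lr F_2$ if \eqref{pair} holds for some finite linear combination $H$ of two-sided series. Any further variables are held fixed when $q$ is inverted. This relation is linear in the pair $(F_1,F_2)$. It is also symmetric, because $q\mapsto q^{-1}$ preserves the class of two-sided series.

By a \emph{monomial} we mean $\pm1$ times a product of integral powers of $q$ and the other variables. If $F\lr0$ and $y$ is a monomial, then $yF\lr0$. We put
\[
j(x;q):=(x,q/x,q)_\infty=\sum_{n\in\Z}(-x)^nq^{\frac{n(n-1)}2}.
\]

We pass between the two sides of the unit circle with
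\begin{equation}\label{invert}
\left(a;q^{-1}\right)_n=(-a)^nq^{-\frac{n(n-1)}2}\left(a^{-1};q\right)_n.
\end{equation}
Suppose that $a\ne0$ and that no factor $1-aq^k$ $(k\ge0)$ vanishes. Then, locally uniformly in $a$ and $q$,
\begin{equation}\label{growth}
|(a)_n|=e^{O(1)}\quad(|q|<1),\qquad |(a)_n|=|q|^{\frac{n^2}2}e^{O(n)}\quad(|q|>1).
\end{equation}
The upper bounds in \eqref{growth} hold without the assumptions on $a$.

We use Fine's series \cite{Fi} in the normalization
\[
\Phi(b,t,c)=\Phi(b,t,c;q):=\sum_{k\ge0}u_k,\qquad u_k:=\frac{(bc)_k}{(b)_{k+1}}t^k\qquad(b\ne0).
\]
It converges if $|q|<1$ and $|t|<1$, and also if $|q|>1$ and $|ct|<|q|$. We have
\[
u_{k+1}=\left(t+\frac{bt(q-c)q^k}{1-bq^{k+1}}\right)u_k=\left(\frac{ct}q+\frac{t(1-c/q)}{1-bq^{k+1}}\right)u_k.
\]
Summing over $k$ gives two of Fine's contiguous relations, valid in both ranges:
\begin{align}
(1-b)(1-t)\,\Phi(b,t,c)&=1+bt(q-c)\,\Phi(bq,tq,c/q),\label{R1}\\
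(1-b)(1-ct/q)\,\Phi(b,t,c)&=1+t(1-c/q)\,\Phi(bq,t,c/q).\label{R2}
\end{align}
We also need the Rogers--Fine identity \cite[\S14]{Fi}: for $|q|<1$ and $|t|<1$,
\begin{equation}\label{RF}
\sum_{n\ge0}\frac{(a)_n}{(b)_n}t^n=\sum_{n\ge0}\frac{(a,atq/b)_n\,(bt)^nq^{n^2-n}\left(1-atq^{2n}\right)}{(b)_n(t)_{n+1}}.
\end{equation}

Finally, by a \emph{product} we mean a function $P=y_0\prod_{i=1}^s(y_i;q^{b_i})_\infty^{\epsilon_i}$, where $s\ge0$, the $y_i$ are monomials, $b_i\in\N$, $\epsilon_i=\pm1$, and no factor vanishes identically. A product is the sum of a telescoping series, as in Euler's identity $1/(q)_\infty=\sum_{n\ge0}q^n/(q)_n$. A small change makes this series vanish outside the disc.

\begin{lemma}\label{lem:product}
Every product $P$ satisfies $P\lr0$, and one series suffices.
\end{lemma}

\begin{proof}
Let $L:=1+\sum_ib_i$ and
\[
P_n:=\frac{1-q^n}{(q^{n+1})_n^L}\,y_0\prod_{i=1}^s\left(y_i;q^{b_i}\right)_n^{\epsilon_i}.
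\]
Then $P_0=0$. The ratio $P_{n+1}/P_n$ is a rational function of $q^n$, so $\sum_{n\ge0}(P_{n+1}-P_n)$ is $q$-hypergeometric. If $|q|<1$, then $P_n=P+O(|q|^n)$. If $|q|>1$, then $|(q^{n+1})_n|=|q|^{3n^2/2}e^{O(n)}$ by \eqref{growth}, and hence $|P_n|\le|q|^{-3n^2/2}e^{O(n)}$. Both estimates are locally uniform.
\end{proof}

\begin{remark}
In particular $1\lr0$. If double sums were allowed, multiplying by this series would separate the two sides of any two-sided series. The point of Theorem \ref{thm:main} is that single sums are enough.
\end{remark}

\section{The vanishing series $Z$}\label{sec:Z}

Here we evaluate the series \eqref{Zdef}, first inside the disc and then outside. The proofs also show that it is two-sided.

\begin{theorem}\label{thm:Zin}
If $0<|q|<1$ and $w\ne q^{-\ell}$ for all integers $\ell\ge2$, then $Z(w;q)=0$.
\end{theorem}

\begin{theorem}\label{thm:Zout}
If $0<|q|<1$, $w\ne0$, and $w\ne q^{\ell}$ for all integers $\ell\ge2$, then
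\[
Z\left(w;q^{-1}\right)=\sum_{n\ge1}w^{-n}q^{n^2}.
\]
\end{theorem}

\begin{corollary}\label{cor:partial}
For every $A\in\N$ and every monomial $y$, we have $\sum_{n\ge0}y^nq^{An^2}\lr0$. If $y$ is not a power of $q$, then one series suffices.
\end{corollary}

\begin{remark}
The series $Z$ terminates whenever $q$ is a root of unity, since $(q)_n$ divides $(q^{n+1})_n$. By \eqref{zout} below, it also converges as a formal power series in $w^{-1}$. So a series with both of these properties can still vanish inside the disc and be a partial theta function outside.
\end{remark}

Both theorems rest on one telescoping relation, of the kind used by Wilf and Zeilberger \cite{WZ}. Let $z_n(w)=z_n(w;q)$ be the $n$th term of \eqref{Zdef}, and put
\[
T_n=T_n(w;q):=\frac{(q^{n+1})_n\left(1-wq^{2n+2}\right)}{(wq^{n+2})_{2n+1}},
\]
so that $T_0=1$.

\begin{lemma}\label{lem:WZ}
For $n\ge0$ we have the identity of rational functions
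\begin{equation}\label{WZ}
qw\,z_n(w)-z_n\left(wq^2\right)=T_n-T_{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{WZsplit}
T_n-qw\,z_n(w)=\frac{(q^{n+1})_n}{(wq^{n+3})_{2n+1}}=T_{n+1}-z_n\left(wq^2\right).
\end{equation}
Put $X:=q^n$ and $v:=wq^2$. After multiplication by $(wq^{n+2})_{2n+2}/(q^{n+1})_n$, the first equality in \eqref{WZsplit} reads
\[
\left(1-vX^2\right)\left(1-vqX^3\right)-vX\left(1-X-qX^2+vqX^4\right)=1-vX,
\]
which is clear on expanding. For the second, note that $(q^{n+2})_{n+1}=(1+qX)(1-qX^2)(q^{n+1})_n$. After multiplication by $(wq^{n+3})_{2n+3}/(q^{n+1})_n$, it reads
\begin{multline*}
\left(1-vq^2X^3\right)\left(1-vq^3X^3\right)\\
=(1+qX)\left(1-qX^2\right)\left(1-vq^2X^2\right)-qX\left(1-X-qX^2+vq^3X^4\right)(1-vqX).
\end{multline*}
On both sides the coefficients of $1$, $v$, and $v^2$ are $1$, $-(q^2+q^3)X^3$, and $q^5X^6$.
\end{proof}

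\begin{proof}[Proof of Theorem \ref{thm:Zin}]
We have $z_n=O(|q|^n)$ locally uniformly. So for fixed $q$, the function $Z(w;q)$ is holomorphic on the connected open set $\C\setminus\{q^{-\ell}:\ell\ge2\}$, which contains $w=0$. Since $T_n\to1=T_0$, summing \eqref{WZ} over $n$ gives
\[
qw\,Z(w;q)=Z\left(wq^2;q\right).
\]
If $Z$ were not identically zero, the two sides would vanish to different orders at $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Zout}]
Put $x:=w^{-1}$. By \eqref{invert},
\begin{align}
z_n\left(w;q^{-1}\right)&=(-1)^nx^{2n+1}q^{\frac{(n+1)(5n+2)}2}\,
\frac{(q^{n+1})_n\left(1-xq^{2n+2}-xq^{3n+3}+xq^{4n+3}\right)}{(xq^{n+2})_{2n+2}},\label{zout}\\
T_n\left(w;q^{-1}\right)&=(-1)^nx^{2n}q^{\frac{n(5n+7)}2}\,\frac{(q^{n+1})_n\left(1-xq^{2n+2}\right)}{(xq^{n+2})_{2n+1}}.\nonumber
\end{align}
Hence the series $Y(x):=Z(x^{-1};q^{-1})$ converges absolutely and locally uniformly, and it is holomorphic on $\C\setminus\{q^{-\ell}:\ell\ge2\}$. This time $T_n\to0$. Summing \eqref{WZ}, with $q^{-1}$ in place of $q$, therefore gives
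\[
Y(x)=xq\left(1+Y\left(xq^2\right)\right).
\]
The Taylor coefficients $a_n$ of $Y$ at $0$ thus satisfy $a_0=0$, $a_1=q$, and $a_{n+1}=q^{2n+1}a_n$ for $n\ge1$. So $a_n=q^{n^2}$ for $n\ge1$, and the theorem follows by analytic continuation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partial}]
For any integer $k\ge-1$ we have
\[
\sum_{n\ge0}y^nq^{An^2}=\sum_{n=0}^ky^nq^{An^2}+y^kq^{Ak^2}\sum_{n\ge1}\left(yq^{2Ak}\right)^nq^{An^2}.
\]
The finite sum is covered by Lemma \ref{lem:product}. By Theorems \ref{thm:Zin} and \ref{thm:Zout}, the series $Z(y^{-1}q^{-2Ak};q^{-A})$ equals the last sum for $0<|q|<1$ and vanishes for $|q|>1$, provided that no denominator vanishes identically. This means that $yq^{A(2k+\ell)}\ne1$ for all $\ell\ge2$, which holds when $k$ is large. If $y$ is not a power of $q$, we may take $k=-1$, and the finite sum is empty.
\end{proof}

\section{The universal mock theta functions $g_3$, $g_2$, and $K_1$}\label{sec:universal}

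The three families of \cite{BFR} are, for $0<|q|<1$,
\begin{gather*}
g_3(w;q):=\sum_{n\ge0}\frac{q^{n(n+1)}}{(w,q/w)_{n+1}},\qquad
g_2(w;q):=\sum_{n\ge0}\frac{(-q)_nq^{\frac{n(n+1)}2}}{(w,q/w)_{n+1}},\\
K_1(w;q):=\sum_{n\ge0}\frac{(-1)^nq^{(n+1)^2}(q;q^2)_n}{(wq,q/w;q^2)_{n+1}}.
\end{gather*}
The function $K$ differs from $-w^{-1}(1-w)^2K_1$ by a product \cite[Theorem 5.1]{BFR}, so by Lemma \ref{lem:product} it needs no separate treatment. The associated partial theta functions, numbered as in \cite{BFR}, are
\begin{gather*}
\psi_1(x;q):=-\sum_{n\ge0}(-1)^nx^{3n+1}q^{\frac{n(3n-1)}2}(1+xq^n),\\
\psi_2(x;q):=\sum_{n\ge0}x^nq^{\frac{n(n+1)}2},\qquad
\psi_3(x;q):=-\sum_{n\ge0}(-1)^nx^{2n+1}q^{n^2}.
\end{gather*}
The series of \cite{BFR} that have no mixed term converge on both sides only under a condition such as $|w|>|q|$ or $|w|>1$. To cover all $w$, we define
\[
G(w,c;q):=\sum_{n\ge0}\frac{(c/q;q^{-1})_{2n}\,w^{-n}q^{2n(n+1)}\left(1-wq^{2n+1}-cw^{-1}q^{-n}+q^{3n+2}\right)}{(w)_{2n+2}\,(q/w)_{n+1}\,(c/w;q^{-1})_{n+1}}
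\]
and its specializations
\[
G_3(w;q):=G(w,0;q),\qquad G_2(w;q):=G(w,-1;q),\qquad G_1(w;q):=q\,G\left(wq,q;q^2\right).
\]
In the next two theorems $0<|q|<1$ and $w\in\C^*\setminus q^{\Z}$. For $G_2$ we also assume that $-w\notin q^\Z$.

\begin{theorem}\label{thm:Gin}
The series $G_3$, $G_2$, and $G_1$ are two-sided, and
\[
G_3(w;q)=g_3(w;q),\qquad G_2(w;q)=g_2(w;q),\qquad G_1(w;q)=K_1(w;q).
\]
\end{theorem}

\begin{theorem}\label{thm:Gout}
We have
\[
G_3\left(w;q^{-1}\right)=\psi_1\left(w^{-1};q\right),\quad
G_2\left(w;q^{-1}\right)=\psi_3\left(w^{-1};q\right),\quad
G_1\left(w;q^{-1}\right)=\frac{\psi_2\left(w^{-1};q\right)}{1-w}.
\]
\end{theorem}

\begin{corollary}\label{cor:universal}
As functions of $w$ and $q$, any two linear combinations $F_1,F_2$ of $g_3$, $g_2$, $K_1$, and the functions $\psi_i(w^{\pm1};q)$ satisfy $F_1\lr F_2$.
\end{corollary}

\begin{remark}
For example, $G_2(w;q)-wq^{-1}Z(-w^2q^{-2};q)$ equals $g_2(w;q)$ inside the disc and vanishes identically outside.
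\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:Gin}]
We use Fine's method of iteration. At first let $0<|q|\ne1$ and $w\in\C^*\setminus(q^\Z\cup cq^\Z)$, and put
\[
\rho_n:=\frac{(c/q;q^{-1})_{2n}\,w^{-n}q^{2n(n+1)}}{(w)_{2n}\,(q/w)_n\,(c/w;q^{-1})_n}.
\]
By \eqref{growth}, both $\rho_n$ and the $n$th term of $G$ are at most $\min(|q|,|q|^{-1})^{n^2/2}e^{O(n)}$ in absolute value. This bound is locally uniform in $(w,q)$ for $c=0$, and in $(w,c,q)$ for $c\ne0$. Hence the three series are two-sided.

Applying \eqref{R1} and then \eqref{R2} gives
\[
\Phi(b,t,c)=\frac{1-bq-ct/q+btq+bt^2q^2(1-c/q)\left(1-c/q^2\right)\Phi\left(bq^2,tq,c/q^2\right)}{(1-b)(1-bq)(1-t)(1-ct/q)}.
\]
Suppose that $|w|$ is so large that $\Phi(w,q/w,c)$ converges. Iterating $N$ times, we see that $\Phi(w,q/w,c)$ is the sum of the first $N$ terms of $G(w,c;q)$ and the remainder
\[
\rho_N\,\Phi\left(wq^{2N},q^{N+1}/w,cq^{-2N}\right).
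\]
In the last series the initial term is $1/(1-wq^{2N})$, which is bounded. The ratio of consecutive terms is
\[
\frac{q^{N+1}\left(1-wcq^k\right)}{w\left(1-wq^{2N+k+1}\right)},
\]
which tends to $0$ uniformly in $k$ as $N\to\infty$, whether $|q|<1$ or $|q|>1$. So the remainder tends to $0$, and
\begin{equation}\label{GPhi}
G(w,c;q)=\Phi(w,q/w,c;q)\qquad(0<|q|\ne1,\ |w|\text{ large}).
\end{equation}

Now let $|q|<1$. Iterating \eqref{R1} alone gives, as in \cite[(12.2)]{Fi},
\[
\Phi(w,q/w,c;q)=\sum_{n\ge0}\frac{(q-c)(q^2-c)\cdots(q^n-c)}{(w,q/w)_{n+1}}\,q^{\frac{n(n+1)}2}.
\]
The right side is $g_3(w;q)$ for $c=0$ and $g_2(w;q)$ for $c=-1$. It becomes $q^{-1}K_1(w;q)$ under $(w,c,q)\mapsto(wq,q,q^2)$. This proves the theorem for large $|w|$, and analytic continuation in $w$ gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gout}]
Given \eqref{GPhi}, this is essentially the evaluation carried out in \cite{BFR}. We treat the three cases together. Let $x:=w^{-1}$ be small. By \eqref{GPhi} and \eqref{invert},
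\[
G\left(w,c;q^{-1}\right)=-\frac{x}{1-x}\sum_{n\ge0}\frac{(x/c)_n}{(xq)_n}(cx)^n.
\]
We apply \eqref{RF} with $(a,b,t)=(x/c,xq,cx)$, taking the limit if $c=0$, and obtain
\[
G\left(w,c;q^{-1}\right)=-\sum_{n\ge0}\frac{(c-x)(c-xq)\cdots(c-xq^{n-1})}{(cx)_{n+1}}\,x^{2n+1}q^{n^2}(1+xq^n).
\]
For $c=0$ this is $\psi_1(x;q)$, and for $c=-1$ it is $\psi_3(x;q)$. For $G_1$ we replace $(x,c,q)$ by $(xq,q^{-1},q^2)$. The fraction then reduces to $q^{-n}/(1-x)$, so
\[
G_1\left(w;q^{-1}\right)=-\frac x{1-x}\sum_{n\ge0}x^{2n}q^{2n^2+n}\left(1+xq^{2n+1}\right)=\frac{\psi_2(x;q)}{1-w}.
\]
Analytic continuation removes the assumption that $x$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Splitting the sums according to the parity of $n$ and using Corollary \ref{cor:partial}, we find that $\psi_i(w^{\pm1};q)\lr0$. The same then holds after division by $1-w$. By Theorems \ref{thm:Gin} and \ref{thm:Gout}, together with linearity and symmetry, we also have $g_3\lr0$, $g_2\lr0$, and $K_1\lr0$. Thus $F_1\lr0$ and $0\lr F_2$, and we add these relations.
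\end{proof}

\section{The Appell--Lerch sum $m(x,q,z)$}\label{sec:AL}

For $0<|q|<1$ and $z,xz\notin q^\Z$, let
\[
m(x,q,z):=\frac1{j(z;q)}\sum_{n\in\Z}\frac{(-z)^nq^{\frac{n(n-1)}2}}{1-q^{n-1}xz}.
\]
The heuristic of Hickerson and Mortenson \cite{HM} says that $q\mapsto q^{-1}$ should turn $m(x,q,z)$ into $\psi_2(-x;q)$, modulo theta functions. This can be realized exactly, with $x$ and $z$ both free. So can any other multiple of $\psi_2(-x;q)$.

\begin{theorem}\label{thm:AL}
As functions of $x$, $z$, and $q$, we have $m(x,q,z)\lr\alpha\,\psi_2(-x;q)$ for every $\alpha\in\C$. Three series suffice if $\alpha=1$, and five suffice in general.
\end{theorem}

For integers $0<r<M$ we put $m_{M,r}(q):=m(-q^{M-r},q^{2M},-1)$.

\begin{theorem}\label{thm:mMr}
We have $m_{M,r}(q)\lr\sum_{n\ge0}q^{Mn^2+rn}$ and $m_{M,r}(q)\lr0$.
\end{theorem}

\begin{remark}
Mortenson \cite[\S2]{Mo} remarks that $m(x,q,z)$ does not appear to be a single $q$-hypergeometric series. Theorem \ref{thm:AL} does not decide this.
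\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:AL}]
We use two known identities. The first is Mortenson's form \cite[\S2]{Mo} of results in the lost notebook \cite[Entries 12.3.2 and 12.4.2]{AB}. Since $K_1(w;q)=K_1(w^{-1};q)$, it can be written as
\begin{equation}\label{mK}
m(x,q,-1)=\left(1+x^{-1}\right)K_1\left(-x^{-1};q\right)+\frac{j(q;q^2)^2}{2j(-x;q)}.
\end{equation}
The second is a case of the formula for changing $z$ (see \cite{HM,Zw}):
\begin{equation}\label{changez}
m(x,q,z)=m(x,q,-1)-\frac{(q)_\infty^3\,j(-z;q)\,j(-xz;q)}{j(-1;q)\,j(-x;q)\,j(z;q)\,j(xz;q)}.
\end{equation}
By Theorems \ref{thm:Gin} and \ref{thm:Gout}, the series $(1+x^{-1})G_1(-x^{-1};q)$ shows that
\[
\left(1+x^{-1}\right)K_1\left(-x^{-1};q\right)\lr\psi_2(-x;q).
\]
By Lemma \ref{lem:product}, each of the products in \eqref{mK} and \eqref{changez} is given by one series that vanishes outside the disc. This settles the case $\alpha=1$. For general $\alpha$ we write
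\[
\psi_2(-x;q)=\sum_{n\ge0}\left(x^2q\right)^nq^{2n^2}-xq\sum_{n\ge0}\left(x^2q^3\right)^nq^{2n^2}.
\]
Corollary \ref{cor:partial} then gives $0\lr(\alpha-1)\psi_2(-x;q)$ with two series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mMr}]
For $0<|q|\ne1$ we have $q^{r-M}\notin q^{2M\Z}$. Hence the series $(1-q^{r-M})G_1(q^{r-M};q^{2M})$ is two-sided. By Theorem \ref{thm:Gin} and \eqref{mK}, inside the disc it equals
\[
m_{M,r}(q)-\frac{j(q^{2M};q^{4M})^2}{2j(q^{M-r};q^{2M})}.
\]
By Theorem \ref{thm:Gout}, its value at $q^{-1}$ is $\psi_2(q^{r-M};q^{2M})=\sum_{n\ge0}q^{Mn^2+rn}$. The first claim now follows from Lemma \ref{lem:product}, and the second from Corollary \ref{cor:partial}.
\end{proof}

\section{General mock theta functions}\label{sec:general}

From now on $q$ is the only variable. Two lemmas reduce Theorem \ref{thm:main} to the cases already treated. Neither is new in substance. The main step in the first, that modular functions on $\Gamma_1(N)$ with $4\mid N$ are polynomials in infinite products, is due to Koo and Yoon \cite{KY}. The second is a standard consequence of Zwegers's thesis \cite{Zw}. We include proofs because we need to keep all exponents integral.

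\begin{lemma}\label{lem:modular}
Every modular $F\in\C((q))$ is a finite linear combination of products.
\end{lemma}

\begin{lemma}\label{lem:mock}
Every mock theta function is the sum of a modular element of $\C((q))$ and a finite linear combination of functions $q^em_{M,r}(q)$ with $e\in\Z$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:modular}]
The linear combinations of products form a ring $\mathcal P$. Let $A_N$ be the ring of weakly holomorphic modular functions on $\Gamma_1(N)$, which is the coordinate ring of the affine curve $Y_1(N)$. We first show that $A_N\subset\mathcal P$ if $4\mid N$.

Let $\Lambda$ be Legendre's modular function evaluated at $2\tau$. It maps $Y_1(4)$ isomorphically onto $\C\setminus\{0,1\}$, and
\[
\Lambda=16q\,\frac{(-q^2;q^2)_\infty^8}{(-q;q^2)_\infty^8},\qquad
1-\Lambda=\frac{(q;q^2)_\infty^8}{(-q;q^2)_\infty^8}.
\]
Thus $A_4=\C[\Lambda,\Lambda^{-1},(1-\Lambda)^{-1}]\subset\mathcal P$.

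For general $N$, the map $\tau\mapsto(E,P):=(\C^*/q^{N\Z},q)$ identifies $Y_1(N)$ with the set of isomorphism classes of elliptic curves with a point of order $N$. (This is the usual identification, composed with the Fricke involution.) Consider
\[
\pi\colon Y_1(N)\to Y_1(4),\qquad(E,P)\mapsto\left(E,\tfrac N4P\right).
\]
This map is induced by $q\mapsto q^{N/4}$, so $B:=\pi^*A_4\subset\mathcal P$. It is finite, and it is unramified because $\Gamma_1(4)$ acts freely on the upper half-plane. With $\wp$ the Weierstrass function of $E$, put
\[
\xi:=\frac{\wp(P)-\wp\left(\frac N2P\right)}{\wp\left(\frac N4P\right)-\wp\left(\frac N2P\right)}\in A_N.
\]
As a function of $y\in\C^*/q^{N\Z}$, the difference $\wp(y)-\wp(y_0)$ is a constant multiple of
\[
\frac{j(yy_0;q^N)\,j(y/y_0;q^N)}{j(y;q^N)^2},
\]
since the two have the same divisor. Hence $\xi$ is a product.

Two points of a fibre of $\pi$ can be represented by pairs $(E,P)$ and $(E,P')$ with $\frac N4P=\frac N4P'$. If $\xi$ takes the same value at both, then $\wp(P)=\wp(P')$, so $P'=\pm P$ and the two points coincide. Thus $\xi$ separates the points of each fibre. Since $\pi$ is unramified, for each maximal ideal $\mathfrak m$ of $B$ the algebra $A_N/\mathfrak mA_N$ is the algebra of functions on a fibre, and so it is generated by $\xi$. Nakayama's lemma, applied to the finite $B$-module $A_N/B[\xi]$, gives $A_N=B[\xi]\subset\mathcal P$.

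Now let $q^\lambda F$ be weakly holomorphic of weight $k$, and write $\lambda=a/d$ with integers $a$ and $d\ge3$. The theta series
\[
\Theta:=\sum_{n\in\Z}q^{n^2}=j\left(-q;q^2\right),\qquad
\Theta_d:=\sum_{n\equiv1\ (\mathrm{mod}\ d)}q^{\frac{n^2}d}=q^{\frac1d}\,j\left(-q^{d+2};q^{2d}\right)
\]
are modular forms of weight $1/2$ without zeros in the upper half-plane. Therefore
\[
q^\lambda F\,\Theta_d^{-a}\,\Theta^{a-2k}=F\cdot j\left(-q^{d+2};q^{2d}\right)^{-a}j\left(-q;q^2\right)^{a-2k}
\]
is a weakly holomorphic modular function on $\Gamma(N)$ for some $N$ divisible by $4$. It is also invariant under $\tau\mapsto\tau+1$, so it lies in $A_N$. Hence $F\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mock}]
Let
\[
\theta_{M,r}:=\sum_{n\equiv r\ (\mathrm{mod}\ 2M)}nq^{\frac{n^2}{4M}}.
\]
For $0<r<M$, the function $q^{-r^2/(4M)}m_{M,r}(q)$ is a nonzero constant multiple of
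\[
q^{-\frac{(M-r)^2}{4M}}\,\mu\left((M-r)\tau,-\tfrac12;2M\tau\right),
\]
where $\mu$ is Zwegers's function. By \cite[Theorems 1.11 and 1.16]{Zw} (see also \cite{Za}), it is a mock modular form of weight $1/2$ whose shadow is a nonzero multiple of $\theta_{M,r}$.

These shadows span the unary theta series in our definition. Indeed, let $L$ be a period of $\varepsilon$ with $\kappa L\in\N$. The terms of $\sum_n\varepsilon(n)nq^{\kappa n^2}$ with $n\equiv s\pmod L$ add up to a multiple of $\theta_{\kappa L^2,\,2\kappa Ls}$. Moreover, $\theta_{M,r}$ is odd and $2M$-periodic in $r$, so only the values $0<r<M$ are needed.

So if $F$ is a mock theta function with exponent $\lambda$, there are finitely many constants $c_{M,r}$ such that
\[
q^\lambda F=\phi+\sum_{M,r}c_{M,r}\,q^{-\frac{r^2}{4M}}\,m_{M,r}(q),
\]
where $\phi$ has shadow $0$ and is therefore a weakly holomorphic modular form. Choose $N$ such that $\lambda$ and all exponents of $q$ in this equation lie in $\frac1N\Z$. Keep only the terms whose exponents lie in $\lambda+\Z$. The left side does not change, and each term of the sum is either kept whole or removed. The form $\phi$ is replaced by $\frac1N\sum_{s=0}^{N-1}e^{-2\pi i\lambda s}\phi(\tau+s)$, which is again a weakly holomorphic modular form on a congruence subgroup. Dividing by $q^\lambda$ proves the lemma.
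\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By linearity and symmetry, it suffices to show that $F\lr0$ for each of the three kinds of function that span $\mathcal M$.

If $F$ is modular, this follows from Lemmas \ref{lem:modular} and \ref{lem:product}. If $F$ is a mock theta function, it then follows from Lemma \ref{lem:mock} and Theorem \ref{thm:mMr}.

Finally, let $F=\sum_{n\ge0}\varepsilon(n)q^{Q(n)}$. Choose a period $L$ of $\varepsilon$ with $LQ\in\Z[n]$. Then $Q(Ln+s)-Q(s)\in\Z[n]$ for every integer $s$. Splitting the sum into residue classes modulo $L$ therefore writes $F$ as a linear combination of series $q^e\sum_{n\ge0}q^{An^2+bn}$ with $A\in\N$ and $b,e\in\Z$. Corollary \ref{cor:partial}, with $y=q^b$, shows that $F\lr0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. E. Andrews and B. C. Berndt, \emph{Ramanujan's lost notebook, Part I}, Springer, New York, 2005.

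\bibitem{BFR} K. Bringmann, A. Folsom, and R. C. Rhoades, \emph{Partial theta functions and mock modular forms as $q$-hypergeometric series}, Ramanujan J. \textbf{29} (2012), 295--310; arXiv:1109.6560.

\bibitem{CCFGH} M. C. N. Cheng, S. Chun, F. Ferrari, S. Gukov, and S. M. Harrison, \emph{3d modularity}, arXiv:1809.10148.

\bibitem{CCKPS} M. C. N. Cheng, I. Coman, P. Kucharski, D. Passaro, and G. Sgroi, \emph{3d modularity revisited}, arXiv:2403.14920.

\bibitem{CDS} O. Costin, G. V. Dunne, and A. Saraeb, \emph{Resurgent rigidity of mock theta functions: uniqueness and natural boundary crossing}, arXiv:2609.40276.

\bibitem{Fi} N. J. Fine, \emph{Basic hypergeometric series and applications}, Math. Surveys Monogr. \textbf{27}, Amer. Math. Soc., Providence, 1988.

\bibitem{HM} D. Hickerson and E. Mortenson, \emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. \textbf{109} (2014), 382--422; arXiv:1208.1421.

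\bibitem{Hi} K. Hikami, \emph{Mock (false) theta functions as quantum invariants}, Regul. Chaotic Dyn. \textbf{10} (2005), 509--530.

\bibitem{Ja} M. Jagadale, \emph{Mock modularity, resurgence, and dual false theta functions}, arXiv:2610.00516.

\bibitem{KY} J. K. Koo and D. S. Yoon, \emph{Generators of the ring of weakly holomorphic modular functions for $\Gamma_1(N)$}, Ramanujan J. \textbf{42} (2017), 583--599.

\bibitem{Mo} E. Mortenson, \emph{On the dual nature of partial theta functions and Appell--Lerch sums}, Adv. Math. \textbf{264} (2014), 236--260; arXiv:1208.6316.

\bibitem{Rh} R. C. Rhoades, \emph{A unified partial and mock theta function}, arXiv:1111.1495.

\bibitem{WZ} H. S. Wilf and D. Zeilberger, \emph{Rational functions certify combinatorial identities}, J. Amer. Math. Soc. \textbf{3} (1990), 147--158.

\bibitem{Za} D. Zagier, \emph{Ramanujan's mock theta functions and their applications (d'apr\`es Zwegers and Ono--Bringmann)}, S\'eminaire Bourbaki, Exp. 986, Ast\'erisque \textbf{326} (2009), 143--164.

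\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
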